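\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\M{\mathcal M}
\newcommand\K{\mathcal K}
\newcommand\HA{\mathcal H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NoNumberTheorem}{Theorem}
\newtheorem*{MainOne}{Theorem 1.1}
\newtheorem*{MainTwo}{Theorem 1.2}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Paragraphe}{}

\begin{document}

\title[Components of Hurwitz spaces]
{Connected components of the Hurwitz spaces with one simple branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}
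\subjclass[2020]{Primary: 14H30. Secondary: 57M12, 30F30, 32G15}
\keywords{Hurwitz spaces, branched coverings, one-cylinder decompositions, torus covers}

\begin{abstract}
Gabai and Kazez proved that the simply branched coverings of a curve of positive genus, with monodromy group $S_d$ and a given number of branch points, form a connected space. For arbitrary ramification, the published results require a number of simple branch points which grows with the degree $d$.

We prove that one simple branch point is enough, in every degree and for every ramification. The space is connected even if this point is the only one allowed to move. The hypothesis cannot be removed. We deduce the classification of the components, for all monodromy groups, of the Hurwitz spaces over a curve of positive genus having a simple branch point.

The proof adapts to branched coverings the method of one-cylinder decompositions and two-line tables with which Lanneau classified the components of the strata of quadratic differentials.
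\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact connected Riemann surface of genus $h$. The branched coverings $f:X\to Y$ of degree $d$ with a prescribed list of ramification types form a \emph{Hurwitz space}. It is a finite unramified covering of the configuration space of the branch points. Describing its connected components amounts to deciding when one covering can be deformed into another by moving branch points. The problem goes back to L\"uroth, Clebsch and Hurwitz, who solved it for simply branched coverings of the sphere.

A branch point is \emph{simple} if its local monodromy is a transposition. The monodromy group is constant on each component, and in the presence of a simple branch point this group is $S_d$ unless $f$ factors through an intermediate curve. For the group $S_d$ one obtains a connected space when there are many simple branch points. A series of papers, recalled below, asks how many are needed. For a base of positive genus we give the answer.

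\begin{Theorem}\label{theo:1}
Let $h\geq1$. Every non-empty Hurwitz space of coverings of $Y$ with monodromy group $S_d$ and at least one simple branch point is connected, hence irreducible. The other branch points may have arbitrary ramification, and they may be kept fixed.
\end{Theorem}

\noindent The other monodromy groups reduce to this case.

\begin{Theorem}\label{theo:2}
Let $h\geq 1$. A connected covering with a simple branch point has a canonical factorization $X\to Z\to Y$. The covering $Z\to Y$ and the ramification types of $X\to Z$ are complete invariants for the deformations which move this point.
\end{Theorem}

\subsection{Precise statements}

\subsubsection{Background}

Fix $d\geq2$, a finite set $\Sigma=\{P_1,\dots,P_r\}\subset Y$ and a list $\mu=(\mu_1,\dots,\mu_r)$ of partitions of $d$. Trivial partitions are allowed. Put $Y^\circ=Y\setminus\Sigma$ and
$$
|\mu|=\sum_{j=1}^r\bigl(d-\text{number of parts of }\mu_j\bigr).
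$$
Consider the isomorphism classes of coverings $f:X\to Y$ of degree $d$ which have type $\mu_j$ over $P_j$ and exactly one branch point $z$ in $Y^\circ$, this point being simple. By Riemann's existence theorem they form, through $f\mapsto z$, a finite unramified covering of $Y^\circ$. We write $f\sim f'$ if $f$ and $f'$ lie in the same component of it, that is, if $f'$ is obtained from $f$ by moving $z$.

The coverings with monodromy group $S_d$ form a union of components, which we denote by
$$
\M=\M(Y,\Sigma,\mu).
$$
This is a complex curve. The Riemann--Hurwitz formula shows that it is empty when $|\mu|$ is even.

\subsubsection{Topology of the Hurwitz spaces}

The case where all branch points are simple was studied by Berstein and Edmonds~\cite{BE} and settled in~\cite{GK}; see~\cite{Bu} for the following formulation.

\begin{NoNumberTheorem}[Gabai, Kazez]
The simply branched coverings of $Y$ with monodromy group $S_d$ and a given positive number of branch points form a connected space.
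\end{NoNumberTheorem}

Other proofs were given by Graber, Harris and Starr~\cite{GHS} when there are at least $2d$ branch points, and by Bujokas~\cite{Bu} when $h=1$. For $h=1$ and two branch points, Kani~\cite{Kani} described the space by means of the modular curve $X(d)$.

When other ramification types are present, the bounds in the literature for $h\geq1$ depend on the degree. Kanev~\cite{Kanev} allows one non-simple branch point and requires $2d-2$ simple ones. Vetro~\cite{Ve} allows any number of non-simple branch points and requires more than $3d-3$ simple ones. Kulikov and Kharlamov~\cite{KK} prove stabilization theorems for general finite groups, with constants depending on the group. In all these results every branch point is free to move. For coverings of the sphere see~\cite{Wa}, \cite{LO} and~\cite{Mu}.

\subsubsection{Main result}

\begin{MainOne}
Let $h\geq1$ and $d\geq2$, and let $|\mu|$ be odd. Then the curve $\M(Y,\Sigma,\mu)$ is non-empty and connected.
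\end{MainOne}

Let now $f:X\to Y$ be any connected covering whose only branch point outside $\Sigma$ is a simple one, $z$. The conjugates of the monodromy around $z$ generate a normal subgroup of the monodromy group. Its orbits are blocks, so they define a factorization
$$
X\xrightarrow{\ f_1\ }Z\xrightarrow{\ f_2\ }Y .
$$

\begin{MainTwo}
Let $f=f_2f_1$ and $f'=f_2'f_1'$ be two such coverings. Assume that $Z$ has positive genus, which is automatic if $h\geq1$. Then $f\sim f'$ if and only if there is an isomorphism $Z\to Z'$ over $Y$ under which $f_1$ and $f_1'$ have the same degree and the same ramification type over each point of $f_2^{-1}(\Sigma)$.
\end{MainTwo}

\begin{Remark}
Taking all the $\mu_j$ simple, one recovers the theorem of Gabai and Kazez for $h\geq 1$, with one moving point instead of all of them. Their theorem is not used in the proof.
\end{Remark}

\begin{Remark}
If $Y$ is a torus, the pull-back of a holomorphic $1$-form makes $X$ a translation surface with a simple zero over $z$. Moving $z$ is the deformation which displaces this zero and keeps fixed the absolute periods and the periods between the other zeroes. Theorem~\ref{theo:2} says which torus covers lie on the same leaf of this one-dimensional foliation of the stratum.
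\end{Remark}

\begin{Remark}\label{rk:sharp}
Without a simple branch point Theorem~\ref{theo:1} is false, even if $Y$ is allowed to vary. The stratum $\HA(4)$ has two components, and each contains a surface made of one cylinder with five saddle connections on each side~\cite{KZ}. Some three of these appear in opposite cyclic orders on the two sides. Give them odd lengths and give the other two even lengths, so that the total is a prime $d\geq11$. Take height one and no twist. One obtains a covering of the square torus with one branch point, whose local monodromy is a $5$-cycle. Its group is primitive, so it contains $A_d$ by Jordan's theorem. It equals $S_d$ because the vertical monodromy is odd. The two coverings so constructed cannot be deformed into each other.

Apart from the case covered by Theorem~\ref{theo:2}, we make no assertion about $h=0$.
\end{Remark}

\subsection{Outline of the proof}

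The usual way to simplify a covering is to produce two branch points with equal transpositions. Such a pair can travel through $Y$ without altering anything else (see~\cite{GHS}, \cite{Kanev}). Here there is no such pair, and $z$ changes the covering all along its path. We control these changes by looking at the cylinders above a non-separating curve $\alpha$.

\begin{Paragraphe}
Every component of $\M$ contains a covering for which $f^{-1}(\alpha)$ is connected. It follows that the Dehn twist about $\alpha$ preserves each component (Section~\ref{sec:prelim}).
\end{Paragraphe}

\begin{Paragraphe}
We place $z$ in an annulus around $\alpha$. Outside the annulus the covering is described by a table with two lines of cycles, together with the monodromy $\rho$ around $\Sigma$ and the remaining handles. Sending $z$ across the surface multiplies both lines by a transposition (Section~\ref{sec:tables}).
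\end{Paragraphe}

\begin{Paragraphe}
For a one-cylinder covering, one line is a $d$-cycle and the other has two cycles, of lengths $u$ and $v$. The available transpositions are restricted by a congruence modulo $\gcd(u,v)$. A descent on $u$ shows that each component contains a \emph{thin} table, with $u=1$ (Section~\ref{sec:representatives}).
\end{Paragraphe}

\begin{Paragraphe}
From a thin table one can split off a cylinder of circumference one. As long as it is present the congruence disappears, and the table can be sorted letter by letter. Hence all thin tables with the same $\rho$ give the same component (Section~\ref{sec:simple}).
\end{Paragraphe}

\begin{Paragraphe}
This component does not depend on $\rho$ (Section~\ref{sec:change}). The two theorems follow (Section~\ref{sec:proof}).
\end{Paragraphe}

\subsection{Remarks on the method}

The scheme is that of Lanneau~\cite{La}: represent every component by a one-cylinder surface, encode it by a two-line table, use the freedom to twist the cylinder, and look for a simple cylinder. One-cylinder surfaces were used earlier for Abelian differentials by Kontsevich and Zorich~\cite{KZ}. In those papers the lengths of the saddle connections vary freely. Here they cannot vary, so both the existence of one-cylinder representatives and the right to twist have to be proved.

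The description of a moving branch point by cutting and regluing is classical. Lemma~\ref{lm:sort}(1) is a version of the theorem that an even permutation is a product of two $d$-cycles (see~\cite{Be}), and its use for constructing coverings is standard~\cite{EKS}.

\section{Preliminaries}\label{sec:prelim}

From now on $h\geq1$ and $|\mu|$ is odd. Permutations and paths are composed from right to left, and fixed points count as cycles. We identify a transposition with the \emph{pair} of letters it exchanges. Multiplication by a pair joins two cycles if its letters lie in different cycles. If they lie at distance $w$ in a cycle of length $n$, it splits this cycle into two, of lengths $w$ and $n-w$.

\subsection{Moving a simple branch point}\label{sec:moving}

Let $\ell\subset Y^\circ$ be a simple arc starting at $z$. It has two lifts issuing from the critical point, and so it carries a pair of sheets. To move $z$ to the other end of $\ell$, one cuts $X$ along these lifts and reglues crosswise. The monodromy along a path disjoint from $\ell$ is unchanged. For a path transverse to $\ell$, one inserts the pair carried by $\ell$ at each crossing.

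\subsection{Twists}

Let $\alpha\subset Y^\circ\setminus\{z\}$ be a simple closed curve. A component $C$ of $f^{-1}(\alpha)$ is a \emph{lift} of $\alpha$, and its degree over $\alpha$ is its \emph{length}. Cut $X$ along $C$, slide one side to the left by one turn of $\alpha$, and reglue. The result is a covering $T_Cf$. These \emph{twists} commute and have finite order. They preserve the ramification types, but they may change the monodromy group.

The product $T_\alpha$ of the $T_C$ over all lifts of $\alpha$ is the operation of composing $f$ with a Dehn twist about $\alpha$. It is therefore induced by a homeomorphism of $\M$.

\begin{Definition}
A product $T$ of twists about lifts of $\alpha$ is \emph{realizable} for $f$ if $Tf'\sim f'$ for every $f'\in\M$ obtained from $f$ by twists about lifts of $\alpha$.
\end{Definition}

The realizable twists form a group. A motion of $z$ in $Y^\circ\setminus\alpha$ takes place on the surface cut along $f^{-1}(\alpha)$, so it commutes with regluing. This gives the following principle.

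\begin{Lemma}\label{lm:commute}
Moving $z$ without crossing $\alpha$ does not change the group of realizable twists about lifts of $\alpha$.
\end{Lemma}

\begin{Lemma}\label{lm:pants}
Let $A\subset Y^\circ$ be an annulus with $z$ in its interior. Then $f^{-1}(A)$ consists of annuli and one pair of pants. The pair of pants has boundary curves $C_1,C_2$ of lengths $u,v$ over one side of $A$, and $C$ of length $u+v$ over the other. We have
\begin{equation}\label{eq:push}
f\sim T_{C_1}T_{C_2}T_C^{-1}f .
\end{equation}
If $e=\gcd(u,v)$, then $T_{C_1}^e$, $T_{C_2}^e$ and $T_C^e$ are realizable.
\end{Lemma}

\begin{proof}
The monodromies of the two sides of $A$ differ by a transposition, which gives the description of $f^{-1}(A)$. Pushing $z$ once around $A$ amounts to opposite Dehn twists about the two sides~\cite[Section~4.2]{FM}. The twists at the two ends of an annulus of $f^{-1}(A)$ cancel, and~\eqref{eq:push} remains. The same relation holds for every twist of $f$, so it can be iterated. The integers $u/e$, $v/e$ and $(u+v)/e$ are pairwise coprime. By the Chinese remainder theorem, the subgroup of $\Z/u\times\Z/v\times\Z/(u+v)$ generated by $(1,1,-1)$ contains $(e,0,0)$, $(0,e,0)$ and $(0,0,e)$.
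\end{proof}

\subsection{One-cylinder coverings}

\begin{Theorem}\label{theo:cylinder}
Let $\alpha\subset Y^\circ$ be a non-separating simple closed curve and let $\K$ be a component of $\M$.
\begin{enumerate}
\item There is $f\in\K$, with $z\notin\alpha$, such that $f^{-1}(\alpha)$ is connected.
\item The twist $T_\alpha$ preserves $\K$.
\end{enumerate}
In particular $T_\alpha$ is always realizable.
\end{Theorem}

\begin{proof}
Among all coverings of $\K$ with $z\notin\alpha$ and all lifts of $\alpha$, choose $f$ and $C$ with $C$ of maximal length. We will construct a system of blocks for $f$ such that $C$ is a union of blocks.

Triangulate $Y$ so that $\alpha$ is a union of edges and the points of $\Sigma\cup\{z\}$ are interior to distinct triangles. Call a triangle \emph{special} if it meets $\Sigma$. We may assume that the closed special triangles are disjoint from one another and from $\alpha$. Let $\Omega_x$ be the fibre of $f$ over a vertex $x$. These sets will stay fixed.

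A \emph{state} consists of a non-special triangle $\Delta$, which contains $z$, and of the bijections $m(\varepsilon):\Omega_x\to\Omega_y$ describing the covering over the edges $\varepsilon=(x,y)$. For a vertex $x$ of $\Delta$ let $t_x$ be the monodromy of $\partial\Delta$ based at $x$. It is a pair in $\Omega_x$. Moving $z$ across a side $\varepsilon=(x,y)$ into a non-special triangle replaces $m(\varepsilon)$ by
$$
m(\varepsilon)\,t_x=t_y\,m(\varepsilon),
$$
and leaves $t_x$ and $t_y$ unchanged. We forbid this move when $\varepsilon\subset\alpha$ and $t_x$ contains a point of $C$. Let $\mathcal S$ be the set of states reached from $f$ by the remaining moves. The lift $C$ is present in all of them.

Cut $Y$ along $\alpha$, so that each vertex $x\in\alpha$ gives two vertices $x^+,x^-$ with the same fibre $\Omega_x$. For a vertex $x$ of the cut surface, let $N_x$ be the group generated by the pairs $t_x$ of all states in $\mathcal S$ with $x\in\Delta$.

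\begin{Claim}
For each edge $\varepsilon=(x,y)$ of the cut surface and each state of $\mathcal S$, we have $m(\varepsilon)N_x\,m(\varepsilon)^{-1}=N_y$.
\end{Claim}

\begin{proof}[Proof of the claim]
A move changes $m(\varepsilon)$ only by left multiplication by an element of $N_y$. This is also true for an edge of $\alpha$, since the pair which crosses it is seen on both sides. So, for each generator $t_x$ of $N_x$, it suffices to check that $m(\varepsilon)t_x\,m(\varepsilon)^{-1}\in N_y$ in one state. Start from a state which produces $t_x$. There is at most one special triangle at $x$, and none if $x$ lies on the boundary. Hence we can turn $z$ around $x$ until $\varepsilon$ is a side of $\Delta$. This does not change $t_x$, and now $m(\varepsilon)t_x\,m(\varepsilon)^{-1}=t_y\in N_y$. Exchanging $x$ and $y$ gives equality.
\end{proof}

Let $x\in\alpha$ and let $t$ be one of the generating pairs of $N_{x^+}$ or $N_{x^-}$. After turning $z$ around this vertex we may move it across $\alpha$, which multiplies the monodromy of $\alpha$ by $t$. If $t$ had exactly one point in $C$, this would produce a lift longer than $C$. Thus $t$ has both points in $C$ or none. In the second case the move is allowed, so $t$ is a generating pair on both sides. Consequently $N_{x^+}$ and $N_{x^-}$ preserve $C\cap\Omega_x$, and they have the same orbits outside $C$.

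Assign to each point of $\Omega_x$ the size of its $N_x$-orbit. By the last paragraph, this is a well defined function on the vertices of the surface $X$ cut along $C$ alone. By the claim it is constant along edges. Now $f_*[C]$ is a non-zero multiple of $[\alpha]$ in $H_1(Y;\Z)$, so $C$ does not separate $X$. The function is therefore a constant $k$. We have $k\geq2$, because the groups at the vertices of $\Delta$ are non-trivial.

For $x\in\alpha$, the orbits of $N_{x^+}$ and those of $N_{x^-}$ give two partitions of $C\cap\Omega_x$ into sets of size $k$. By the claim both are invariant under the monodromy of $\alpha$, which permutes $C\cap\Omega_x$ cyclically. A cycle preserves at most one partition into sets of a given size. So the two partitions agree.

The orbits of the groups $N_x$ thus form a system of blocks for the monodromy of $f$. Since $S_d$ is primitive, $k=d$. As $C$ is a union of blocks, it has length $d$. This proves~(1).

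It follows that no move in $\mathcal S$ crosses $\alpha$. Fix $x\in\alpha$ and identify $\Omega_x$ with $\Z/d$ by means of the monodromy of $\alpha$. Let $\{i,i+w\}$ be a generating pair of $N_{x^+}$. In a state which produces it, apply Lemma~\ref{lm:pants} to a collar of $\alpha$ containing $z$. The pair of pants has boundary lengths $w$, $d-w$ and $d$, so $T_C^w$ is realizable. By Lemma~\ref{lm:commute} it is realizable for $f$. The group $N_{x^+}$ is transitive, so these numbers $w$ generate $\Z/d$. Hence $T_\alpha f=T_Cf\sim f$. Since $T_\alpha$ permutes the components of $\M$, this proves~(2).
\end{proof}

\section{Tables}\label{sec:tables}

Fix a non-separating annulus $A\subset Y^\circ$. The closure $Y'$ of its complement is a connected surface of genus $h-1$ with two boundary curves $\partial_0$ and $\partial_1$. Except in the course of a motion, $z$ will lie in the interior of $A$.

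\subsection{Combinatorics of a covering}

Choose base points $o_i\in\partial_i$ and an arc $\kappa\subset Y'$ from $o_0$ to $o_1$. Choose standard loops at $o_0$, namely $\gamma_j$ around $P_j$ and $\lambda_i,\nu_i$ on the handles of $Y'$. Cutting $Y'$ along $\kappa$ and these loops leaves $r$ discs and one rectangle. The bottom of the rectangle is $\partial_0$ and its top is $\partial_1$, both oriented to the right. Its left side is $\kappa$. Its right side, read upwards, is the loop
$$
\gamma_1\cdots\gamma_r\,[\lambda_1,\nu_1]\cdots[\lambda_{h-1},\nu_{h-1}]
$$
followed by $\kappa$. Here $[a,b]=aba^{-1}b^{-1}$.

Label the fibre over $o_0$ by $\Omega=\{1,\dots,d\}$, and carry the labels to $o_1$ along $\kappa$. Let $c$ be the monodromy of $\partial_0$ and let
$$
\rho=(g_1,\dots,g_r,a_1,b_1,\dots,a_{h-1},b_{h-1})
$$
be the monodromy of the standard loops. We call \emph{datum} any such tuple in which $g_j$ has cycle type $\mu_j$. Its \emph{product}
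\begin{equation}\label{eq:sigma}
\sigma=g_1\cdots g_r\,[a_1,b_1]\cdots[a_{h-1},b_{h-1}]
\end{equation}
is an odd permutation. The monodromy of $\partial_1$ is $\sigma c$.

\begin{Definition}
A \emph{table} $(c,\rho)$ consists of a permutation $c$ of $\Omega$ and a datum $\rho$. Its \emph{line $0$} is the list of cycles of $c$, and its \emph{line $1$} is the list of cycles of $\sigma c$.
\end{Definition}

A table determines the covering over $Y'$. The cycles of line $i$ are the lifts of $\partial_i$.

\subsection{Presented pairs}\label{sec:presented}

Join $z$ to $\partial_i$ by a simple arc in $A$, and continue to the left along $\partial_i$ as far as $o_i$. This path carries a pair of letters, and we say that $f$ \emph{presents} this pair on line $i$. The arc is unique up to isotopy and winding around $\partial_i$. So the pairs presented on line $i$ form one orbit under the monodromy of $\partial_i$. With the notation of Lemma~\ref{lm:pants}, they are the following.
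\begin{itemize}
\item On the line containing $C$, they are all the pairs at distance $u$ in $C$.
\item On the line containing $C_1$ and $C_2$, they form the orbit of some $(x_0,y_0)\in C_1\times C_2$. Let
$$
\varphi:C_1\cup C_2\to\Z/e
$$
vanish at $x_0$ and $y_0$ and increase by one at each step along the cycles. The presented pairs are the $(x,y)\in C_1\times C_2$ with $\varphi(x)=\varphi(y)$.
\end{itemize}
The twists $T_{C_1}$ and $T_{C_2}$ do not change the table. They shift $x_0$ and $y_0$ respectively by one step, in the same direction.

\subsection{Crossing the surface}\label{sec:crossing}

Let $\ell_0$ be a vertical segment of the rectangle. It meets neither $\kappa$ nor the standard loops. Moving $z$ out of $A$, along $\ell_0$, and back into $A$, we get from Section~\ref{sec:moving} the following rule.

\begin{Lemma}\label{lm:straight}
Suppose that $f$ has table $(c,\rho)$ and presents $t$ on one line. Then $f\sim f'$, where $f'$ has table $(ct,\rho)$ and presents $t$ on the other line.
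\end{Lemma}

We call this operation \emph{crossing with $t$}.

\begin{Example}\label{ex:table}
Let $h=r=1$ and $\sigma=(1\,2\,3\,4)$. We write line $1$ above line $0$. Crossing with $(3\,4)$ gives
$$
\begin{pmatrix}(1\ 2\ 4\ 3)\\ (1)\,(2\ 3\ 4)\end{pmatrix}
\quad\longrightarrow\quad
\begin{pmatrix}(3)\,(1\ 2\ 4)\\ (1)\,(4)\,(2\ 3)\end{pmatrix}.
$$
\end{Example}

Other arcs alter the datum. Given a transposition $\tau$, an \emph{elementary change} $\rho\to\rho'$ is one of the substitutions
$$
g_j\to\tau g_j\tau,\qquad a_i\to a_i\tau,\qquad b_i\to b_i\tau .
$$
Each of them inserts $\tau$ at two places of the word~\eqref{eq:sigma}. Thus
$$
\sigma=\sigma_3\sigma_2\sigma_1,\qquad \sigma'=\sigma_3\,\tau\,\sigma_2\,\tau\,\sigma_1,
$$
where $\sigma_2$ is respectively $g_j$, $b_i$ or $a_i^{-1}$. We put
\begin{equation}\label{eq:s}
s=\sigma_1^{-1}\tau\sigma_1,\qquad s'=\sigma_3\tau\sigma_3^{-1},\qquad\text{so that}\qquad \sigma'=s'\sigma s .
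\end{equation}
The same substitution takes $\rho'$ back to $\rho$, with the same $s$ and $s'$.

The two places correspond to two points on the right side of the rectangle. For the last two substitutions they are the two copies of a point near the origin of $\lambda_i$ or of $\nu_i$. For the first they lie near the two ends of $\gamma_j$, and we join them by a short segment through the disc, close to $o_0$. Connect the lower point to $\partial_0$ and the upper point to $\partial_1$ by disjoint arcs in the rectangle. This gives a simple arc $\ell$ from $\partial_0$ to $\partial_1$. These arcs and $\ell_0$ are the \emph{crossing arcs}.

\begin{Lemma}\label{lm:change}
Suppose that $f$ has table $(c,\rho)$ and presents $s$ on line $0$. Then $f\sim f'$, where $f'$ has table $(sc,\rho')$ and presents $s'$ on line $1$. This line consists of the cycles of $s'\sigma c$.
\end{Lemma}

\begin{proof}
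The pair $t=c^{-1}sc$ is also presented. Move $z$ along $\ell$ with this pair. It reaches the lower point as $(\sigma_1c)\,t\,(\sigma_1c)^{-1}=\tau$. By Section~\ref{sec:moving} the datum becomes $\rho'$ and $c$ becomes $ct=sc$. The monodromy of $\partial_1$ becomes $\sigma'sc=s'\sigma c$. Hence $z$ leaves with the pair $(\sigma c)^{-1}s'(\sigma c)$, which is in the orbit of $s'$ under this new monodromy.
\end{proof}

The lifts of a crossing arc $\ell$ define a bijection $\theta_\ell$ from the letters of line $0$ to those of line $1$. We have $\theta_{\ell_0}=1$, and $\theta_\ell=c^{-1}\sigma_1^{-1}\sigma_2^{-1}\sigma_1c$ for the other arcs.

\begin{Lemma}\label{lm:generate}
The permutations $c$ and $\theta_\ell$ generate the monodromy group of the covering of $Y'$.
\end{Lemma}

\begin{proof}
The group they generate contains the elements $\sigma_1^{-1}\sigma_2\sigma_1$. Consider a factor of~\eqref{eq:sigma}, and let $\sigma_0$ be the product of the factors to its right. For the factor $g_j$ we obtain $\sigma_0^{-1}g_j\sigma_0$. For a factor $[a,b]$ we obtain $\sigma_0^{-1}(baba^{-1}b^{-1})\sigma_0$ and $\sigma_0^{-1}(ba^{-1}b^{-1})\sigma_0$, which generate $\sigma_0^{-1}\langle a,b\rangle\sigma_0$. Induction from right to left gives all entries of $\rho$.
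\end{proof}

\subsection{Tables with prescribed entries}

Fix a datum with product $\sigma$, a proper subset $F\subset\Omega$ and an injective map $c_*:F\to\Omega$. Put $U=\Omega\setminus F$. Let $c$ be a permutation extending $c_*$. A cycle of either line is \emph{closed} if it lies in $F$, and \emph{open} otherwise. The closed cycles depend only on $c_*$; let $n_*$ be their total number.

We say that $c$ has \emph{type} $(i,j)$ if it has $i$ open cycles on line $0$ and $j$ on line $1$. Since $\sigma$ is odd, so is $n_*+i+j$. Multiplying $c$ on the right by a pair of letters of $U$ gives another extension and changes both $i$ and $j$ by $\pm1$.

\begin{Lemma}\label{lm:sort}
\textrm{ }
\begin{enumerate}
\item If $n_*$ is odd, there is an extension of type $(1,1)$.
\item If $n_*$ is even, let $\Gamma$ be the set of extensions of type $(1,2)$ or $(2,1)$. Any two elements of $\Gamma$ are joined within $\Gamma$ by right multiplications by pairs of letters of $U$.
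\end{enumerate}
\end{Lemma}

\begin{proof}
We use the following remark. Given two partitions of $U$, each with at least two parts, some pair is separated by both. Indeed, take $x,y$ separated by the first. If they lie in the same part of the second, take $w$ outside this part. The first partition separates $w$ from $x$ or from $y$.

(1) Choose an extension with $i+j$ minimal; this sum is even. If $i,j\geq2$, the remark gives a pair which lowers both. If $i=1$ and $j\geq3$, join two open cycles of line $1$. The type becomes $(2,j-1)$, and we are in the previous case. The case $i\geq3$, $j=1$ is symmetric. So $i=j=1$.

(2) We use induction on $|U|$. If $|U|\leq 2$ there are at most two extensions and the assertion is clear. Let $|U|\geq3$. An extension of type $(2,1)$ is adjacent to one of type $(1,2)$, so it suffices to join two extensions $c,c_0$ of type $(1,2)$.

Choose $p\in U$ whose cycle under $\sigma c_0$ contains another letter of $U$. Adding $p$ to $F$, with the value $c_0(p)$, creates no closed cycle. By induction it is enough to join $c$ to some $c'\in\Gamma$ with $c'(p)=c_0(p)$.

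Let $q$ be the first letter of $U$ in the sequence $c_0(p),c_0^2(p),\dots$. Then $q\neq p$, and $c_0(p)$ lies in the same cycle as $q$ for every extension of $c_*$. The open cycle of $c$ orders $U$ cyclically and divides it into two arcs $[p,q)$ and $[q,p)$. Choose a pair $t$ separated both by these arcs and by the cycles of $\sigma c$. Then $ct$ has type $(2,1)$, and $p,q$ lie in different cycles of $ct$. The letter $y=(ct)^{-1}c_0(p)$ belongs to $U$ and to the cycle of $q$. Hence $c'=ct\,(p\ y)$ has type $(1,2)$, and $c'(p)=c_0(p)$.
\end{proof}

\section{Representative elements}\label{sec:representatives}

\subsection{Thin tables}

\begin{Definition}
A table is \emph{thin} if one line is a $d$-cycle and the other consists of a fixed letter and a cycle of length $d-1$. The fixed letter is the \emph{thin letter} (either letter, if $d=2$).
\end{Definition}

A thin letter is moved by $\sigma$, since otherwise it would be fixed on both lines. Conversely, let $\sigma(p)\ne p$. Apply Lemma~\ref{lm:sort}(1) with $F=\{p\}$ and with $c_*(p)=p$ or $c_*(p)=\sigma^{-1}(p)$. We see that, for every datum, \emph{each letter moved by $\sigma$ is the thin letter of a thin table, on whichever line we wish}.

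\begin{Lemma}\label{lm:thin}
The coverings with a given thin table $\pi$ exist, belong to $\M$, and lie in a single component, denoted by $[\pi]$.
\end{Lemma}

\begin{proof}
Such a covering is obtained by attaching a pair of pants over $A$ to the covering of $Y'$. In general a pair of pants over $A$ is determined up to isomorphism by the lengths $u,v$, because its monodromy consists of a cycle and a pair at distance $u$. If $u=v$ it has an automorphism exchanging $C_1$ and $C_2$. Therefore any two ways of attaching it differ by twists about $C_1$, $C_2$ and $C$. Here $e=1$, so these twists are realizable by Lemma~\ref{lm:pants}.

The monodromy group contains a $d$-cycle and a $(d-1)$-cycle, so it is $2$-transitive. It contains a transposition, so it is $S_d$.
\end{proof}

\subsection{Descent to a thin table}

\begin{Theorem}\label{theo:thin}
Every component of $\M$ is of the form $[\pi]$ for a thin table $\pi$.
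\end{Theorem}

\begin{proof}
By Theorem~\ref{theo:cylinder} the component contains a covering for which $f^{-1}(\partial_0)$ is connected. We can bring $z$ into $A$ without crossing the non-separating curve $\partial_0$. Then $f^{-1}(A)$ is a single pair of pants. Its boundary curves $C_1,C_2,C$ have lengths $u\leq v$ and $u+v=d$. Among all coverings of the component with $f^{-1}(A)$ connected, choose $f$ with $u$ minimal. We will show that $u=1$.

Call \emph{long} the line formed by $C$, and \emph{short} the other one. Identify the long line with $\Z/d$, so that its monodromy is $i\mapsto i+1$. Fix a crossing arc $\ell$. By means of $\theta_\ell$ we regard $C_1$ and $C_2$ as subsets of $\Z/d$, and $\varphi$ as a function $\Z/d\to\Z/e$. Let $E$ be the largest divisor of $e$ such that
\begin{equation}\label{eq:E}
\varphi(i+u)\equiv\varphi(i)\pmod E\qquad\text{whenever } i,\ i+u\in C_2 .
\end{equation}

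\begin{Claim}
If $x\in C_1$, $y\in C_2$ and $\varphi(x)\equiv\varphi(y)\pmod E$, then the distance between $x$ and $y$ in $\Z/d$ is at least $u$.
\end{Claim}

\begin{proof}[Proof of the claim]
Let $\partial$ be the boundary curve of $Y'$ which corresponds to the short line. Suppose that $i,i+u\in C_2$, and let $w$ be the number of steps from the first to the second along $C_2$. Then $w\equiv\varphi(i+u)-\varphi(i)\pmod e$. The pair $\{i,i+u\}$ is presented on the long line. Move $z$ along $\ell$ with this pair, and stop just before $\partial$. Over a collar of $\partial$ there is now a pair of pants with boundary lengths $w$, $v-w$ and $v$, the last curve being $C_2$. By Lemmas~\ref{lm:pants} and~\ref{lm:commute}, $T_{C_2}^w$ is realizable for $f$.

So is $T_{C_2}^e$, and $E$ is the greatest common divisor of $e$ and these numbers $w$. Hence $T_{C_2}^E$ is realizable. By Theorem~\ref{theo:cylinder}, so is $T_\partial=T_{C_1}T_{C_2}$. Using these twists we obtain an equivalent covering, with the same table, which presents $(x,y)$ on the short line.

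Now move $z$ across $Y'$ along $\ell$ with this pair. The short line becomes a $d$-cycle. The long line splits into two cycles, and the length of the shorter one is the distance between $x$ and $y$. The claim follows from the minimality of $u$.
\end{proof}

Call \emph{run} a sequence $y,y+u,\dots,y+(n-1)u$ of elements of $C_2$; repetitions are not excluded a priori. By~\eqref{eq:E}, $\varphi$ is constant modulo $E$ on a run. Since $\varphi$ maps $C_1$ onto $\Z/e$, some $x\in C_1$ has the same value modulo $E$. Every integer strictly between $y-u$ and $y+nu$ is at distance less than $u$ from the run. By the claim, none of these $(n+1)u-1$ consecutive integers represents $x$. Therefore
$$
(n+1)u\leq d,\qquad\text{that is,}\qquad n\leq v/u .
$$
In particular $C_2$ is a disjoint union of maximal runs. Each maximal run is followed by its own element $y+nu$ of $C_1$, so there are at most $u$ of them. Together they have $v$ elements. Hence there are exactly $u$ maximal runs, each of length $n=v/u$. It follows that $u$ divides $v$ and that $e=u$.

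For a maximal run, the integers strictly between $y-u$ and $y+nu$ now represent every element of $\Z/d$ except $y-u$. So $y-u$ is the only $x\in C_1$ with $\varphi(x)\equiv\varphi(y)\pmod E$. As $\varphi$ maps $C_1$ bijectively to $\Z/u$, this forces $E=u$. Thus $\varphi$ is constant on the coset $y+u\Z$, which consists of the run and the point $y-u$.

We have shown that, for every crossing arc $\ell$, the bijection $\theta_\ell$ matches the classes modulo $u$ on the long line with the fibres of $\varphi$ on the short line. Taking $\ell=\ell_0$, we see that these are the same partition of $\Omega$. It is preserved by $c$ and by all the $\theta_\ell$, hence by the monodromy of $Y'$ (Lemma~\ref{lm:generate}).

The covering of $A$ respects this partition too. Indeed, carry the coordinate $\Z/d$ across $A$ along an arc passing next to $z$. The monodromy around $z$ is a pair $\{i,i+u\}$, which lies in one class modulo $u$. On the short line the class modulo $u$ therefore increases by one at each step, and it takes equal values on a presented pair. So it equals $\varphi$ up to a constant.

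The monodromy group $S_d$ thus preserves a partition into $u$ blocks of size $d/u\geq2$. Hence $u=1$.
\end{proof}

\section{Simple cylinders}\label{sec:simple}

In this section the datum $\rho$ is fixed. Let $S\subset\Omega$ be the set of letters moved by $\sigma$. Since $\sigma$ is odd, either it is a transposition or $|S|\geq4$.

\begin{Theorem}\label{theo:datum}
All thin tables with datum $\rho$ give the same component, denoted by $\K(\rho)$.
\end{Theorem}

\subsection{Tables with a simple cylinder}

Assume $|S|\geq4$. We call $(p,p')\in S\times S$ \emph{admissible} if $p'\notin\{p,\sigma(p)\}$. In this case take $F=\{p,p'\}$ and prescribe
$$
c_*(p)=p,\qquad c_*(p')=\sigma^{-1}(p').
$$
The letters $\sigma(p)$ and $\sigma^{-1}(p')$ lie outside $F$. So there are exactly two closed cycles, namely $(p)$ on line $0$ and $(p')$ on line $1$. We call them the \emph{marked} cycles. Let $\Gamma(p,p')$ be the set $\Gamma$ of Lemma~\ref{lm:sort}(2). For $c\in\Gamma(p,p')$, one line consists of its marked cycle and a cycle $C$ of length $d-1$. The other consists of its marked cycle and two cycles $C_1,C_2$.

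A \emph{suspension} of $c$ is a covering with table $(c,\rho)$ in which the two marked cycles are joined by an annulus over $A$. This annulus has circumference one, and we call it the \emph{simple cylinder}. Equivalently, the pair of pants is bounded by $C,C_1,C_2$. This is the case as soon as a pair disjoint from $F$ is presented on the line with three cycles. The second table of Example~\ref{ex:table} belongs to $\Gamma(1,3)$.

\begin{Proposition}\label{prop:free}
All suspensions of a given $c\in\Gamma(p,p')$ belong to $\M$ and lie in one component.
\end{Proposition}

\begin{proof}
The monodromy group contains a transposition and a $(d-1)$-cycle, and $\sigma$ moves the letter fixed by this cycle. So the group is $S_d$. As in Lemma~\ref{lm:thin}, two suspensions differ by twists about $C_1$, $C_2$ and $C$.

Suppose that $C$ is on line $0$; the other case is symmetric. Then $p'\in C$, so any suspension $f$ presents on line $0$ a pair of the form $\{p',y\}$. On line $1$ the letter $y$ belongs to $C_1$ or $C_2$, say to $C_1$. Move $z$ along $\ell_0$ with this pair, and stop just before $\partial_1$. The pair of pants over a collar of $\partial_1$ now has the curves $(p')$ and $C_1$ on one side. Their lengths are coprime, because the first is one. By Lemmas~\ref{lm:pants} and~\ref{lm:commute}, $T_{C_1}$ is realizable for $f$.

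The twist about $(p')$ is trivial, so $T_{\partial_1}=T_{C_1}T_{C_2}$. By Theorem~\ref{theo:cylinder}, $T_{C_2}$ is realizable as well. Finally~\eqref{eq:push} gives $T_Cf\sim f$.
\end{proof}

\begin{Corollary}\label{cor:free}
The suspensions of all elements of $\Gamma(p,p')$ lie in one component $\K(p,p')$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lm:sort}(2) it suffices to compare $c$ and $ct$, where both are in $\Gamma(p,p')$ and $t$ is disjoint from $F$. The pair $t$ must join the cycles $C_1$ and $C_2$ of $c$. By twisting about these curves we find a suspension of $c$ which presents $t$. Crossing with $t$ gives a suspension of $ct$. Now apply Proposition~\ref{prop:free}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:datum} in case $|S|\geq4$}

Let $(p,p')$ be admissible. Let $\pi=(c,\rho)$ be a thin table with thin letter $p$ on line $0$. Put $y=(\sigma c)^{-1}(p')$. Then $y\neq p$, because $\sigma c(p)=\sigma(p)\ne p'$. The pair $t=(y\ p')$ is at distance one on line $1$, so it is presented. Cross with $t$. On line $1$ this splits off the fixed letter $p'$. On line $0$ it keeps $(p)$ and splits the other cycle in two. The new covering presents $t$ on line $0$, so these two cycles bound the pair of pants. Hence $ct\in\Gamma(p,p')$, the new covering is a suspension, and
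$$
[\pi]=\K(p,p').
$$
The same equality holds for every thin table with thin letter $p'$ on line $1$. There one crosses with $(y\ p)$, where $y=c^{-1}(p)$. We have $y\neq p'$ because $c(p')=\sigma^{-1}(p')\neq p$.

Consider the bipartite graph on two copies of $S$ whose edges are the admissible $(p,p')$. Each vertex is the thin letter of some thin table. We have just seen that any two tables belonging to adjacent vertices give the same component. It remains to check that the graph is connected.

Every vertex has $|S|-2$ neighbours. If $|S|\geq5$, any two vertices on the same side have a common neighbour. If $|S|=4$, then $\sigma$ is a $4$-cycle, and $p$ and $\sigma(p)$ have the common neighbour $\sigma^3(p)$. In both cases the graph is connected. \qed

\subsection{Proof of Theorem~\ref{theo:datum} in case $|S|=2$}

A covering with a thin table presents, on the line of the thin letter, every pair containing that letter. If the thin letter is $p$ on line $0$, crossing with $(p\ \sigma(p))$ gives a thin table with thin letter $\sigma(p)$ on line $1$. If it is $p'$ on line $1$, crossing with $(p'\ c^{-1}(p'))$ gives a thin table with thin letter $p'$ on line $0$. So we may fix $p\in S$ and consider only the thin tables with $c(p)=p$.

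Such a table is given by a cyclic order on $\Omega\setminus\{p\}$, and all letters of this set but one are fixed by $\sigma$. It is therefore enough to show that a letter $x$ fixed by $\sigma$ can be moved to any other position.

Put $y=c^{-1}(x)=(\sigma c)^{-1}(x)$. The pair $(x\ y)$ is presented on line $1$. Crossing with it splits off $(x)$ from both lines. The new covering presents $(x\ y)$ on line $0$, hence also $(x\ y')$ for every $y'\notin\{p,x\}$. Crossing with $(x\ y')$ gives the thin table in which $x$ has been inserted after $y'$. \qed

\section{Changing the datum}\label{sec:change}

\begin{Theorem}\label{theo:change}
The component $\K(\rho)$ does not depend on $\rho$.
\end{Theorem}

\begin{proof}
Transpositions generate $S_d$, so any two data are related by a sequence of elementary changes. Let $\rho\to\rho'$ be one of them, with $s,s'$ as in~\eqref{eq:s}. Write $s=(p\ q)$.

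\medskip
\noindent{\bf Case 1.} \emph{The pair $s$ is a cycle of both $\sigma$ and $\sigma'$.} Then $\sigma s$ fixes $p$ and $q$, while $\sigma'=s'\sigma s$ exchanges them. Hence $s'=s$. Choose a thin table $(c,\rho)$ with $c(p)=p$. Its coverings present $s$ on line $0$, so Lemma~\ref{lm:change} leads to the table $(sc,\rho')$. Here $sc$ is a $d$-cycle, and $s\sigma c$ has two cycles and fixes $p$. This table is thin, so $\K(\rho)=\K(\rho')$.

\medskip
\noindent{\bf Case 2.} \emph{Otherwise.} Exchanging $\rho$ and $\rho'$ if necessary, we assume that $s$ is not a cycle of $\sigma$. We can then name the letters of $s$, and choose a letter $p'$ moved by $\sigma$, so that
$$
\sigma(q)\neq p,\qquad p'\notin\{p,q,\sigma(q)\}.
$$
This is clear if $\sigma$ moves at least four letters. If $\sigma$ is a transposition, it differs from $s$, and we take for $q$ a letter of $s$ fixed by $\sigma$.

On $F=\{p,p'\}$ prescribe $c_*(p)=q$ and $c_*(p')=\sigma^{-1}(p')$. This map is injective. The only closed cycle is $(p')$ on line $1$, because $q$ and $\sigma(q)$ lie outside $F$ and $\sigma^{-1}(p')\neq p'$. Lemma~\ref{lm:sort}(1) gives a thin table $(c,\rho)$ in which $c$ is a $d$-cycle with $c(p)=q$, and $p'$ is the thin letter on line $1$.

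The pair $s$ is at distance one on line $0$, so it is presented. By Lemma~\ref{lm:change}, $\K(\rho)$ contains a covering with table $(sc,\rho')$ which presents $s'$ on line $1$. Line $0$ of this table consists of $(p)$ and a cycle of length $d-1$. Line $1$ consists of the cycles of $s'\sigma c$.

If $s'$ contains $p'$, then line $1$ is a $d$-cycle and the table is thin. If not, line $1$ consists of $(p')$ and two cycles $C_1,C_2$ joined by $s'$. As $p\neq p'$, the letter $p$ lies in $C_1\cup C_2$. Some pair in the orbit of $s'$ therefore contains $p$, and we cross with it. This joins $C_1$ to $C_2$ on line $1$ and turns line $0$ into a $d$-cycle.

In both situations we reach a thin table with datum $\rho'$. Hence $\K(\rho)=\K(\rho')$.
\end{proof}

\section{Proof of Theorem~\ref{theo:1} and Theorem~\ref{theo:2}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
Choose any datum. Its product is odd, so it moves some letter, and there is a thin table with this datum. By Lemma~\ref{lm:thin}, $\M$ is non-empty. By Theorems~\ref{theo:thin} and~\ref{theo:datum} every component of $\M$ is some $\K(\rho)$. By Theorem~\ref{theo:change} these all coincide. So $\M$ is connected.

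Suppose now that all branch points are allowed to move. Choose a simple one as $z$. Any covering can first be deformed so that its other branch points occupy the positions $P_1,\dots,P_r$. Thus every component of the Hurwitz space meets the image of $\M$, and the space is connected. It is \'etale over a configuration space, hence smooth, and so it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
A group generated by transpositions is the product of the symmetric groups of its orbits. Hence the stabilizer of a block induces on it the full symmetric group. In other words $f_1$ has monodromy group $S_k$, where $k=\deg f_1\geq2$. The monodromy around $z$ preserves each block, so $f_2$ is unramified over $Y^\circ$. Put $Z^\circ=f_2^{-1}(Y^\circ)$. The covering $f_1$ has exactly one branch point $\tilde z$ in $Z^\circ$, and it is simple.

Conversely, let $\tilde f$ be a covering of $Z$ with group $S_k$ whose only branch point in $Z^\circ$ is a simple one. The conjugates of the corresponding transposition in the monodromy group of $f_2\tilde f$ preserve the fibres of $\tilde f$, and they generate a group which is transitive on each of them. So $f_2\tilde f$ is its own canonical factorization.

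Since $Z^\circ\to Y^\circ$ is unramified, paths of $z$ in $Y^\circ$ correspond to paths of $\tilde z$ in $Z^\circ$. Moving $z$ therefore leaves $f_2$ fixed and deforms $f_1$ by moving $\tilde z$. This shows that the conditions of the theorem are necessary. If they hold, identify $Z'$ with $Z$. Then $f_1$ and $f_1'$ belong to one curve $\M(Z,f_2^{-1}(\Sigma),\tilde\mu)$, where $\tilde\mu$ is their common list of ramification types. This curve is connected by Theorem~\ref{theo:1}. Composing a path from $f_1$ to $f_1'$ with $f_2$, we get $f\sim f'$.
\end{proof}

\end{document}
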